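\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Ex}{\mathrm{Ex}^{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A Higman embedding theorem for simplicial multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every recursive cell complex of finite dimension in the
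category of symmetric simplicial multicategories embeds in a finite
one. Consequently, for each finite $n$, a finitely generated
$(n,1)$-operad embeds in a finitely presented one if and only if it is
recursively presented. For $n=\infty$ this fails, already for the
associative operad.
\end{abstract}

\maketitle

\section{Introduction}

A multicategory describes a kind of algebraic structure. Its objects
are the sorts of the structure and its arrows are the operations, each
of which uses every input exactly once. When the arrows form
simplicial sets, a law may hold only up to homotopy, and the
homotopies may in turn be subject to laws. Our multicategories are
symmetric and, unless called ordinary, simplicial.

Stanculescu \cite{St} constructed a cofibrantly generated model
structure on multicategories; see also \cite{CM}, \cite{Ro}. It is now
known to present the theory of $\infty$-operads \cite{CM}, \cite{HM}.
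Its cell complexes are the presentations of homotopy coherent
structures. The $0$-cells are generating operations, the $1$-cells are
laws, such as associativity, the $2$-cells are coherence conditions,
such as the pentagon, and so on.

In this paper we ask which structures can be described by finitely
many cells when auxiliary sorts and operations are allowed. Call a map
an \emph{embedding} if on each space of operations it is, up to
homotopy, the inclusion of a union of components. Call a cell complex
\emph{recursive} if it has finitely many objects and an algorithm lists
its cells. A multicategory has \emph{type $F_n$} (\emph{type $R_n$}) if
up to dimension $n$ it is presented by a finite (recursive) complex;
see Definition 3.1. We prove the following.
\\

\textbf{Theorem.} (Theorems 3.2 and 5.1)
\emph{\begin{enumerate}
\item Every recursive cell complex of finite dimension embeds in a
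finite cell complex.
\item Let $n\geq 1$. A finitely generated multicategory embeds in one
of type $F_n$ if and only if it has type $R_n$.
\item The associative operad admits no map, in the homotopy category,
to a cell complex of finite dimension.
\end{enumerate}}
\medskip

Thus in each finite dimension computability is the only obstruction to
a finite list of coherence conditions, whereas no finite list implies
fully coherent associativity. The embedding in (1) also loses no
algebras: every algebra in pointed spaces, or in spectra, extends to
the finite complex, and does so by a fully faithful functor.

The model for these statements is Higman's theorem \cite{Hi} that a
finitely generated group embeds in a finitely presented one exactly
when it is recursively presented. Murskii \cite{Mu} proved it for
semigroups, and Sapir \cite{Sa} for aspherical $2$-complexes. Its forms
for groups of type $F_n$ and $F_\infty$ were obtained recently
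\cite{BM}, \cite{OA}; see \cite{FZ} for the problem. Auxiliary sorts
were used by Bergstra and Tucker \cite{BT} to specify a single algebra,
and Bergstra and Klop \cite{BK} treated algebras with parameters by
conditional equations. We know of no earlier version for
multicategories, even ordinary ones, and we use none of these results.
In a multicategory a variable cannot be copied, discarded or tested,
and in (1) the whole homotopy type of each space of operations has to
be preserved. We do not settle whether a single embedding can serve
for all $n$ in (2), as it does for groups.

Instead of writing down the cells of a machine, we apply the small
object argument to the finite extensions which leave a given algebra
freely generated. This produces a symmetric monoidal $\infty$-category
in which every finite diagram has a finite presentation, and in which
an arrow is invertible as soon as its intended meaning is. There we can
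compute a sequence of attaching maps, evaluate it on variables, and
fill all its members with one cell.

Section 2 reviews cell complexes and their algebras. Section 3 proves
(1) and (2), except for one construction, which occupies section 4.
Section 5 proves (3).

\section{Review of cell complexes and their algebras}

\subsection{Cell complexes}
For a word $a=(a_1,\dots,a_k)$ of objects of a multicategory $P$, with
$k\geq0$, and an object $b$, we write $P(a;b)$ for the simplicial set
of operations with \textbf{profile} $(a;b)$. A map has a property
\textbf{locally} if it has it on each of these. In the model structure
of \cite[Theorem 3.5]{St} the weak equivalences are the essentially
surjective local weak equivalences. The generating cofibrations adjoin
an object, or attach an \textbf{$n$-cell} along a map
$\partial\Delta^n\to P(a;b)$.

A \textbf{cell complex} is obtained from a set of objects by attaching
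cells in order of dimension. If $P$ is a cell complex, the ordinary
multicategory $P_m$ of its $m$-simplices is free on the $m$-cells and
the degeneracies of the lower cells. So simplices are finite labelled
trees. A complex is \textbf{finite} if it has finitely many objects and
cells. It is \textbf{recursive} if it has finitely many objects and an
algorithm enumerates its cells, with their dimensions, profiles and
attaching maps. Applying Kan's functor locally gives a fibrant
replacement $\Ex P$. If $P$ is finite, the simplices of $\Ex P$ can be
listed and its structure maps are computable.

\subsection{Operads}
By \cite{CM} and \cite{HM}, the $\infty$-category underlying this model
category is equivalent to that of the $\infty$-operads of \cite{Lu},
compatibly with objects and spaces of operations. We call its objects
\textbf{operads}, and maps and colimits are taken there unless we say
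otherwise. A set $S$ is an operad with identities only, and a symmetric
monoidal $\infty$-category is a possibly large operad.

The codiagonal of each generating cofibration is equivalent to a finite
cell attachment. (To identify two objects, adjoin an arrow with a left
and a right homotopy inverse.) Hence every map of finite complexes is
equivalent, under its source, to an inclusion of finite complexes, and
finite operads are closed under finite colimits. They are compact, and
every operad is a filtered colimit of finite ones.

We write $\Alg_E(\cO)$ for the $\infty$-category of maps $E\to\cO$. It
takes colimits in $E$ to limits. If $\cO$ is symmetric monoidal, so is
$\Alg_E(\cO)$, objectwise \cite[3.2.4]{Lu}, and we put
$A(a)=A(a_1)\otimes\dots\otimes A(a_k)$. The arrows of $\Alg_E(\cO)$
are the algebras over the Boardman--Vogt product $E\otimes[1]$. When $E$
consists of one operation, such an arrow is given by a unary operation
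for each object and one homotopy. It follows that $E\otimes[1]$ is
finite if $E$ is. It also follows that, if $E'$ is obtained from $E$ by
attaching an $m$-cell with profile $(a;b)$, then each fibre of
$\Map_{E'}(A,C)\to\Map_E(A,C)$ is the space of extensions to
$\Delta^m\times\Delta^1$ of the evident map
\begin{equation}\label{cell}
\partial(\Delta^m\times\Delta^1)\longrightarrow \Map(A(a),C(b)).
\end{equation}

\subsection{Free extensions}
A \textbf{base} is a pointed presentably symmetric monoidal
$\infty$-category, and a map of bases is a symmetric monoidal left
adjoint. For algebras in a base, restriction $u^*$ along $u:E\to E'$ has
a left adjoint $u_!$ \cite[3.1.3]{Lu}. In particular, if $P$ has object
set $S$, the free $P$-algebra on a family $A=(A_s)_{s\in S}$ is
\begin{equation}\label{free}
F(A)_b=\bigvee_{a}\big(P(a;b)_+\otimes A(a)\big)_{h\mathrm{Aut}(a)},
\end{equation}
where $a$ runs over words up to permutation.

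A \textbf{marking} of an operad is a set $Z$ of objects, empty unless
specified. An algebra over $(E,Z)$ in a pointed symmetric monoidal
$\infty$-category is an $E$-algebra which is zero on $Z$. Given
$u:E\to E'$, an algebra $A$ over $(E',Z')$ is \textbf{free over} $E$ if
\[
\Map(A,C)\longrightarrow\Map(u^*A,u^*C)
\]
is an equivalence for every algebra $C$ over $(E',Z')$. It stays free if
$Z'$ is enlarged by objects on which $A$ vanishes. We record five formal
properties of algebras in a base.

(F1) Given $E\to E'\to E''$, with the second map preserving markings,
suppose that $A|_{E'}$ is free over $E$. Then $A$ is free over $E$ if and
only if it is free over $E'$.

(F2) An algebra over $E'\sqcup_E G$ whose restriction to $E'$ is free
over $E$ is free over $G$. Indeed, mapping spaces of algebras over a
pushout are pullbacks. This is the argument of \cite[Section 2]{HRS}; it
plays here the part that \cite[Lemma 3.8]{St} plays in the construction
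of the model structure.

(F3) Maps of bases preserve freeness. Their right adjoints are lax
monoidal, so they induce right adjoints on algebras, and these commute
with restriction and preserve zero.

(F4) Let $\Cyl(u)=(E\otimes[1])\sqcup_E E'$, whose algebras are triples
$(A,A',A\to u^*A')$. The triple $(A,u_!A,\text{unit})$ is free over $E$.

(F5) Let $\partial u=(E\otimes[1])\sqcup_{E\sqcup E}(E'\sqcup E')$. If
$A$ is free over $E$, then every arrow $A\to C$ of algebras over
$(E',Z')$, viewed as an algebra over $E'\otimes[1]$ marked by both
copies of $Z'$, is free over $\partial u$. Indeed, its space of maps to
an arrow $B\to B'$ is
\[
\Map(A,B)\times_{\Map(A,B')}\Map(C,B'),
\]
and restriction to $\partial u$ only replaces the middle term by
$\Map(u^*A,u^*B')$.

Finally, there is a universal algebra $y$ over $(E,Z)$, with values in a
base $\cP(E,Z)$: the $\infty$-category of maps of bases
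$\cP(E,Z)\to\cW$ is that of $(E,Z)$-algebras in $\cW$. To construct it,
take pointed presheaves on the monoidal envelope of $E$, with Day
convolution \cite[2.2.4, 4.8.1]{Lu}, and localize onto those which
vanish on every word with a letter in $Z$. For a set $S$ we put
$\cV_S=\cP(S,\emptyset)$. We denote its universal family by
$X=(X_s)_{s\in S}$, and write $X^a$ for $X(a)$. Note that $\cV_\emptyset$
is the $\infty$-category of pointed spaces.

\section{The embedding theorem}

\begin{defn}
1. A map of operads is an {\bf embedding} if it is locally an
equivalence onto a union of components.

2. A multicategory $P$ is {\bf finitely generated} if it has finitely
many objects and the ordinary multicategory $\pi_0P$ is finitely
generated.

3. An operad has {\bf type} $F_n$ ({\bf type} $R_n$) if it receives an
essentially surjective, locally $n$-connected map from a finite
(recursive) cell complex.

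4. A map of marked operads $(E,Z)\to(E',Z')$ is {\bf persistent} if every
algebra over $(E,Z)$, in every base, is the restriction of an algebra
over $(E',Z')$ which is free over $E$.
\end{defn}

In 3 the complex may be replaced by its $n$-skeleton. The maps occurring
there are, up to equivalence, those obtained by attaching cells of
dimension greater than $n$, as one sees by killing homotopy groups.
Condition 4 says that restriction of algebras has a fully faithful left
adjoint. The word is borrowed from the theory of data types \cite{BK}.
By (F1) and (F2), persistent maps are closed under composition and
pushout.

\begin{theorem}
(1) Every recursive cell complex $P$ of finite dimension admits a
persistent map to a finite marked cell complex. This map is an
embedding.

(2) Let $n\geq1$. A finitely generated multicategory $P$ embeds in an
operad of type $F_n$ if and only if it has type $R_n$.
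\end{theorem}

\begin{proof}
We use Lemmas 3.4 and 3.5 below.

(1) Filter $P$ by subcomplexes $K_0\subset\dots\subset K_r=P$, where
$K_0$ is the set of objects and each stage adds all the cells with a
given dimension and a given output. We construct finite marked
complexes $Q_j$ and strict maps $K_j\to\Ex Q_j$ which are persistent and
computable. Take $Q_0=K_0$.

Given the map on $K_j$, the attaching maps of the next cells yield a
computable family $z$ of spheres in $\Ex Q_j$. Let $Q_j[z]$ be the
operad obtained by attaching cells along them. The map
$K_{j+1}\to Q_j[z]$ is a pushout of $K_j\to Q_j$, so it is persistent.
If the family is finite, then $Q_j[z]$ is finite and serves as
$Q_{j+1}$. Otherwise we index the family by $\N$. Lemma 3.5 then gives a
persistent map $Q_j[z]\to Q_{j+1}$, computable on the new cells. It
remains persistent when the marking of $Q_j$ is added on both sides.
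This completes the induction. By Lemma 3.4, $P\to Q_r$ is an embedding.

(2) Suppose that $P$ is obtained from a recursive complex $K$ of
dimension at most $n$ by attaching cells of higher dimension. Choose
$K\to Q$ as in (1). Then $P\to Q\sqcup_KP$ is persistent, hence an
embedding, and its target has type $F_n$.

Conversely, let $P\to Q$ be an embedding, and let $K\to Q$ exhibit $Q$
as having type $F_n$. Lift the objects of $P$ to $K$, up to equivalence
in $Q$. Let $K'$ be the multicategory with the objects of $P$ in which
$K'(a;b)$ is the union of those components of $K(a;b)$ that correspond
to components of $P(a;b)$. It has a locally $n$-connected map to $P$.
The simplices of $K'$ can be enumerated: choose vertices representing
the generators of $\pi_0P$, and list all simplices joined by an edge
path to a composite of these, with its inputs permuted in any way. Now
build $K''\to K'$ by induction on $m$, with one $m$-cell for each map
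from $\partial\Delta^m$ to the $(m-1)$-skeleton together with a filler
in $K'$. The complex $K''$ is recursive and $K''\to K'$ is a trivial
fibration. So $P$ has type $R_n$.
\end{proof}

An \textbf{$(n,1)$-operad} is an operad whose spaces of operations are
$(n-1)$-truncated. It is \textbf{finitely} (\textbf{recursively})
\textbf{presented} if it is the truncation of a finite (recursive) cell
complex. For $n=1$ these are the usual notions for ordinary
multicategories.

\begin{corollary}
Let $1\leq n<\infty$. A finitely generated $(n,1)$-operad embeds in a
finitely presented one if and only if it is recursively presented. The
same holds within the class of ordinary operads with one object, and one
finitely presented operad of this class contains all the others.
\end{corollary}

\begin{proof}
A recursive presentation may be taken to have dimension at most $n$, and
truncation preserves embeddings. So sufficiency follows from Theorem
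3.2(1), even without finite generation. For necessity, construct $K''$
as above and truncate.

A countable ordinary multicategory acts faithfully on its free algebra
with $\N$ generators of each sort, and each sort of this algebra can be
identified with $\N$. Hence identifying all the objects is an embedding.
This gives the second assertion. For the third, identify all the objects
in the disjoint union of all finite presentations, and embed the result.
\end{proof}

\begin{lemma}
Let $u:(E,Z)\to(E',Z')$ be persistent, and let $A$ be the free extension
of the universal algebra $y$ over $(E,Z)$. For every word $a$ in $E$ and
every object $b$ of $E'$, the map
\[
E'(ua;b)\longrightarrow\Map(y(a),A(b))
\]
is an equivalence over the complement of the component of zero. In
particular, if $Z$ is empty then $u$ is an embedding.
\end{lemma}

\begin{proof}
Suppose first that $u$ is the identity, and take $E$ to be a cell
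complex. Adjoin a marked object $o$. Then attach cells whose profiles
contain a marked object until all spaces with such a profile are
contractible. The resulting complex $\bar E$ has the same marked algebras
as $E$, hence the same universal base.

Call a component \emph{null} if one of its vertices is a tree with an
edge labelled by a marked object. Every vertex of a simplex of $\bar E$
which is not in $E$ is such a tree. So $E(a;b)\to\bar E(a;b)$ preserves
null components and is an isomorphism on the union of the others.

The object $o$ is terminal in the envelope of $\bar E$, and the operation
$o\to b$ makes $\bar E(-;b)$ a pointed presheaf. It vanishes on words
with a marked letter. For any other such presheaf $G$, the space of
pointed maps $\bar E(-;b)\to G$ is the fibre of $G(b)\to G(o)\simeq *$.
Hence $\bar E(-;b)$ is $y(b)$, and $\Map(y(a),y(b))\simeq\bar E(a;b)$.
The base point is null, and $y$ sends null operations to zero. This
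proves the case $u=\id$.

In general, let $\Phi:\cP(E,Z)\to\cP(E',Z')$ be induced by $u$, and let
$\Psi$ in the opposite direction classify $A$. Then
$\Psi\Phi\simeq\id$. By (F3), $\Phi A$ is free over $E$, so it maps to
the universal algebra over $(E',Z')$ by a map which is the identity on
$E$. This is a transformation $\rho:\Phi\Psi\to\id$ with $\rho\Phi$
invertible. Also $\Psi\rho$ is invertible, because $A$ is free over $E$.
Therefore $\Psi$ induces equivalences $\Map(\Phi x,x')\simeq\Map(x,\Psi
x')$, and the claim follows from the first case applied to $(E',Z')$.

If $Z$ is empty and $b$ is in $E$, then $\Map(y(a),y(b))=E(a;b)_+$, which
gives the last assertion.
\end{proof}

For the rest of this section and in the next, fix a finite cell complex
$P$ with object set $S$, an object $b$, an integer $n\geq0$, and a
computable sequence of words $a_i$ and maps
\[
z_i:\partial\Delta^n\longrightarrow\Ex P(a_i;b)\qquad(i\in\N).
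\]
Let $P[z]$ be the operad obtained by attaching a cell along each $z_i$.

\begin{lemma}
There are a finite marked cell complex $P'\supset P$ and a computable
sequence of fillers $\Delta^n\to\Ex P'(a_i;b)$ of the $z_i$ such that the
resulting map $P[z]\to P'$ is persistent.
\end{lemma}

\begin{proof}
Take $D,V,F,\eta,Y,y_i,\zeta$ from Lemma 3.6 below. Every $S$-indexed
family in a base is the image of $X$ under a map of bases. So $S\to D$
is persistent by (F3). The maps $V(\zeta\circ y_i)$ and
$V(F(z_i)\circ\eta)$ are homotopic, and they avoid the base point of
$\Map(X^{a_i},VF_b)=P(a_i;b)_+$. By Lemma 3.4,
\begin{equation}\label{ground}
\zeta\circ y_i\simeq F(z_i)\circ\eta\quad\text{as maps }
\partial\Delta^n\to D(a_i;F_b).
\end{equation}

The map $P\to P\sqcup_SD$ is persistent. The free extension of a
$P$-algebra $A$, which we also call $A$, sends $F$ to the free
$P$-algebra on $A|_S$, and the $y_i$ give an equivalence
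\begin{equation}\label{wedge}
A(Y)\simeq\bigvee_iA(a_i).
\end{equation}
The operad $P\sqcup_SD$ contains two $P$-algebras, namely $F$ and the
tautological one. Adjoin a map $\theta$ of $P$-algebras from the first
to the second, together with homotopies $\theta_s\eta_s\simeq\id_s$, and
call the result $G$. This is a pushout of
$\partial u\to\Cyl(S\to P)\otimes[1]$, where $u:S\to\Cyl(S\to P)$. So
$G$ is finite. By (F4) and (F5), $A$ extends to $G$ and the extension is
free. Thus $P\to G$ is persistent. We model it by an inclusion of finite
complexes.

Let $P'$ be obtained from $G$ by attaching, up to homotopy, one $n$-cell
$e$ along $\theta_b\circ\zeta:\partial\Delta^n\to G(Y;b)$. By
\eqref{ground},
\[
\theta_b\circ\zeta\circ y_i\simeq\theta_b\circ F(z_i)\circ\eta
\simeq z_i\circ\theta\eta\simeq z_i .
\]
For each $i$, a homotopy between the two ends can therefore be found by
searching through the Kan complex $\Ex G(a_i;b)$. Together with
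$e\circ y_i$ it gives, computably, a filler of $z_i$ in $\Ex P'$. The
choice of homotopy will not matter.

These fillers define a map $G[z]\to P'$ under $G$. The map
$P[z]\to G[z]$ is persistent, being a pushout of $P\to G$, and its free
extensions satisfy \eqref{wedge}. It remains to show that a
$G[z]$-algebra $A$ satisfying \eqref{wedge} has a free extension to $P'$.
To extend $A|_G$ over $P'$ is to fill a sphere in $\Map(A(Y),A(b))$. To
extend it over $G[z]$ is to fill the image of that sphere in
$\prod_i\Map(A(a_i),A(b))$. By \eqref{wedge} these problems are
equivalent, so $A$ comes from $P'$. Now let $C$ be a $P'$-algebra. By
\eqref{cell}, the fibres of $\Map_{P'}(A,C)$ and of $\Map_{G[z]}(A,C)$
over a point of $\Map_G(A,C)$ are the spaces of fillers of a sphere in
$\Map(A(Y),C(b))$ and of its image in $\prod_i\Map(A(a_i),C(b))$. They
agree, again by \eqref{wedge}. So $A$ is free over $G[z]$.
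\end{proof}

\begin{lemma}
There are a finite marked operad $D$ under $S$ and an algebra
$V:D\to\cV_S$ which extends $X$ and is free over $S$, together with:
\begin{enumerate}
\item a $P$-algebra $F$ in $D$ and operations $\eta_s:s\to F_s$ which
exhibit $VF$ as the free $P$-algebra on $X$;
\item an object $Y$ and operations $y_i\in D(a_i;Y)$ which exhibit $VY$
as $\bigvee_iX^{a_i}$, where $y_i$ is a composite, computable from $i$,
of operations from a fixed finite list;
\item a map $\zeta:\partial\Delta^n\to D(Y;F_b)$ with
$V(\zeta\circ y_i)\simeq V(F(z_i)\circ\eta)$ for all $i$.
\end{enumerate}
\end{lemma}

The proof is given at the end of the next section.

\section{Finitely definable objects}

A \textbf{step} is a map $E\to E'$ of finite operads together with an
algebra $E'\to\cV_S$ which is free over $E$, when $E'$ is marked by all
the objects on which this algebra vanishes.

\begin{lemma}
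The map $X:S\to\cV_S$ factors as $S\to\cD_S\overset{V}\to\cV_S$ in such a
way that:
\begin{enumerate}
\item $S\to\cD_S$ is a filtered colimit of steps $S\to D$;
\item $\cD_S$ is a pointed symmetric monoidal $\infty$-category, and $V$
is symmetric monoidal, preserves zero and reflects equivalences;
\item if $E\to E'$ is a map of finite operads, $A$ is an algebra over
$(E',Z')$ in $\cD_S$, and $VA$ is free over $E$, then $A$ is free over
$E$;
\item restriction of algebras in $\cD_S$ along a map of finite operads
has a left adjoint, and $V$ commutes with it.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) and (F2), steps are closed under composition, under pushout along
maps of finite operads over $\cV_S$, and under passing to codiagonals.
Apply the small object argument for steps to $S\to\cV_S$. At each stage
there is only a set of lifting problems up to equivalence, since a free
algebra is determined by its restriction and its marking. Countably many
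stages suffice, by compactness. Closure under codiagonals implies that
the spaces of lifts against $V$ are contractible.

(1) By induction on the stages, each map to $\cD_S$ from a finite operad
under $S$ factors through a step $S\to D$: it involves finitely many of
the lifting problems, and we use closure under pushout and composition.
So steps are cofinal among these maps, which form a filtered category.

(2) The map from an arrow to a point, with any algebra, is a step.
Lifting against it shows that $V$ reflects equivalences. Adjoining an
object with value $0$ is a step. By \eqref{cell}, so is attaching a cell
whose profile contains an object with value $0$. Hence all spaces of
$\cD_S$ with such a profile are contractible, and $\cD_S$ is pointed.

Given a word $x$ in $\cD_S$, it is a step to adjoin an object $w$ and an
operation $p:x\to w$ whose value exhibits a tensor product. So $\cD_S$
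contains such a $p$. Let $E$ be generated by $p$ and an operation
$g:(x,x')\to c$, let $E'$ be generated by $p$ and an operation
$f:(w,x')\to c$, and send $g$ to $f\circ p$. By \eqref{cell}, this is a
step for every algebra in which $p$ exhibits a tensor product. Unique
lifting shows that $\cD_S(w,x';c)\to\cD_S(x,x';c)$ is a pullback of the
corresponding map for $\cV_S$, hence an equivalence. Thus $\cD_S$ and $V$
are symmetric monoidal.

(3) Write $u$ for the map, and let $C$ be an algebra over $(E',Z')$. By
(F5), each arrow $VA\to VC$ makes $\partial u\to E'\otimes[1]$ a step. So
$\Map(A,C)\to\Map(u^*A,u^*C)$ is a pullback of the corresponding map for
$VA$ and $VC$, which is an equivalence.

(4) Let $A$ be an $E$-algebra. By (F4), the triple
$(VA,u_!VA,\text{unit})$ makes $E\to\Cyl(u)$ a step, so it lifts to a map
$A\to u^*A'$. By (3) the lifted triple is free over $E$. Mapping it to
triples $(u^*C,C,\id)$ gives $\Map(A',C)\simeq\Map(A,u^*C)$.
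\end{proof}

By (4), $\cD_S$ has finite colimits and free $P$-algebras $F(-)$. It also
has telescopes $A[e^{-1}]$, obtained by freely making an endomorphism $e$
invertible, and a free object with endomorphism $\bN$ on the unit $\one$.
All of these are preserved by $V$; in particular $V\bN=\N_+$. Since $V$
reflects equivalences, the tensor product preserves finite colimits in
each variable, $\bN\simeq\one\vee\bN$, and $\bN\otimes A$ is the free
object with endomorphism on $A$.

By (F3), the map $\cV_\emptyset\to\cV_S$ preserves steps, so it lifts to a
map $\cD_\emptyset\to\cD_S$. This preserves tensor products and the above
constructions, again because $V$ reflects equivalences. We use it without
further mention.

Call an arrow of $\cD_\emptyset$ \textbf{total} if its image under $V$ is
obtained from a map of spaces by adding disjoint base points. In the next
lemma, part (1) combines the recursion of Par\'e and Rom\'an \cite{PR}
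with the use of inverse functions as in \cite{Rb}. Part (2) is modelled
on Hedberg's theorem that a type with decidable equality is a set
\cite{He}, and uses restriction idempotents as in \cite{CL}.

\begin{lemma}
(1) Every computable function $\N^k\to\N^l$ is induced by a total arrow
$\bN^{\otimes k}\to\bN^{\otimes l}$ of $\cD_\emptyset$.

(2) If $A\in\cD_\emptyset$ and $VA=T_+$, then the space of total arrows
$A\to\bN$ is discrete, and $V$ maps it injectively to the set
$\Map(T,\N)$.
\end{lemma}

\begin{proof}
Mark $\cD_\emptyset$ by its zero objects. By Lemma 4.1(1) and (3), the
identity is an initial algebra over this marked operad with values in
$\cD_\emptyset$. So there is a unique map of algebras
$\delta:\id\to\id\otimes\id$. It gives natural arrows
$\delta_A:A\to A\otimes A$ with $\delta_\one=\id$. By uniqueness they are
coassociative and cocommutative up to homotopy. The algebra $V$ is
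initial too, so $V\delta$ is the diagonal of pointed spaces.

(1) We have zero, the successor, $\delta_\bN$, and an arrow
$\varepsilon:\bN\to\one$ defined by the identity endomorphism of $\one$.
Each $f:A\to A$ has an iterate $\bN\otimes A\to A$, which induces
$(j,x)\mapsto f^j(x)$. With composition, tensor products and symmetries
these yield all primitive recursive functions.

A computable function has the form $i\mapsto g(i,r(i))$, where $r(i)$ is
the running time, and where $g$ and the graph of $r$ are primitive
recursive. Define $h(i,t)$ to be $(i,t+1)$, $(i,0)$ or $(i,t)$ according
as $t<r(i)$, $t=r(i)$ or $t>r(i)$. This is a primitive recursive
bijection, so an arrow inducing it is invertible. As
$h^{-1}(i,0)=(i,r(i))$, the claim follows.

(2) It suffices to show that total arrows $f,g:A\to\bN$ with $Vf=Vg$ are
homotopic. Applied to $S^m_+\otimes A$, this also contracts every sphere
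of positive dimension in the space of total arrows. We work in the
homotopy category.

For $t:A\to\one$ put $e_t=(\id\otimes t)\delta_A$. By naturality,
$e_th=he_{th}$ for every arrow $h$ into $A$. By coassociativity,
\[
e_te_t=(\id\otimes(t\otimes t)\delta_A)\delta_A
=(\id\otimes\delta_\one t)\delta_A=e_t .
\]
If $t$ is total, then $Ve_t$ is the identity. So $e_t$ is an invertible
idempotent, and $e_t=\id$. If $t=0$ then $e_t=0$.

By (1), choose $c:\bN\to\bN\otimes\bN$ which enumerates the complement of
the diagonal bijectively. Then $(\delta,c):\bN\vee\bN\to\bN\otimes\bN$ is
an equivalence. Define $p$ by $p\delta=\id$ and $pc=0$, and put
$t=\varepsilon p$. We have $e_t\delta=\delta e_\varepsilon=\delta$ and
$e_tc=0$, so $e_t=\delta p$. Let $h=(f\otimes g)\delta_A$. Since $Vf=Vg$,
the arrow $th$ is total. Hence $h=he_{th}=e_th=\delta ph$, and
\[
f=fe_{\varepsilon g}=(\id\otimes\varepsilon)h=e_\varepsilon ph=ph.
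\]
Symmetrically, $g=ph$.
\end{proof}

Let $M$ be the commutative monoid of finite multisets in $\N\times S$. We
regard a partial function $\alpha$ from $\N$ to $S$ with finite domain as
an element of $M$. It determines a word, and conversely a word of length
$k$ will be regarded as a partial function on $\{0,\dots,k-1\}$.

Consider the free $P$-algebras $F(\bN)$ on the constant family $\bN$, and
$F(\bN\otimes X)$ on the family $(\bN\otimes X_s)$. By \eqref{free},
$VF(\bN)_b$ and $VF(\bN\otimes X)_b$ are wedges indexed by $M$. Their
summands at a partial function $\alpha$ are, respectively,
\[
P(\alpha;b)_+\qquad\text{and}\qquad P(\alpha;b)_+\otimes X^\alpha .
\]

\begin{lemma}
There is an arrow $\kappa:\partial\Delta^n_+\otimes\bN\to F(\bN)_b$ in
$\cD_\emptyset$ such that, for each $i$, the restriction of $V\kappa$ to
the $i$-th sphere is homotopic to $z_i:\partial\Delta^n\to P(a_i;b)$.
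\end{lemma}

\begin{proof}
We may assume $n\geq1$. Let $\mathcal N$ consist of the objects equivalent
to $0$ or $\bN$ and the total arrows between them. By Lemma 4.2 it is an
ordinary category, $V$ is faithful on it, and it contains all computable
functions. By a \emph{complex} we mean in this proof a semisimplicial
object truncated at level $n$. Its colimit is a finite colimit.

Each $P_m$ is a finite operad with $0$-cells only. The natural zigzags
$P_m\to P^{\Delta^m}\overset{\sim}\leftarrow P$, with the cotensor taken
locally, form a cocone on $P_\bullet$. Locally it is the usual cocone from
the sets of simplices to a simplicial set. Let $T_m$ be the value at $b$
of the free $P_m$-algebra on $\bN$. Since free algebras are functorial in
the operad, we get a complex $T_\bullet$ and an arrow
$\operatorname{colim}T_\bullet\to F(\bN)_b$.

The free $P_m$-algebra on $\N$ in sets consists of trees with leaves
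labelled in $\N$. Number each of its sorts by a computable bijection with
$\N$. By Lemma 4.2(1), the generating operations and the inclusions of the
generators lift to $\cD_\emptyset$. This makes the constant family $\bN$ a
$P_m$-algebra and gives an arrow $T_m\to\bN$. It is an equivalence, since
it becomes one under $V$. So $T_\bullet$ lies in $\mathcal N$.

The map $z_i$ is given by a simplicial map $K_i\to P(a_i;b)$, where $K_i$
is an iterated barycentric subdivision of $\partial\Delta^n$. By stacking
the standard prisms, we construct computably an ordered triangulation
$L_i$ of $S^{n-1}\times[0,1]$ with ends $\partial\Delta^n$ and $K_i$. On
nondegenerate simplices we obtain computable maps of complexes of sets
\[
\coprod_i\partial\Delta^n\longrightarrow\coprod_iL_i\longleftarrow
\coprod_iK_i\longrightarrow VT_\bullet ,
\]
each level being empty or computably numbered by $\N$. They lift to a
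diagram of complexes in $\mathcal N$, in which the first term may be taken
to be $\partial\Delta^n_+\otimes\bN$ levelwise. Take colimits. The backward
arrow becomes an equivalence under $V$, so it is invertible. The resulting
composite to $F(\bN)_b$ is $\kappa$.
\end{proof}

A \textbf{grading} of $A\in\cD_S$ is an arrow $A\to\bN\otimes A$ whose
image under $V$ comes from a decomposition $VA=\bigvee_{j\in\N}A_j$. We
allow any computably numbered set, such as $M$, in place of $\N$. Tensor
products of graded objects are graded by pairs.

A decidable set $J$ of degrees splits a graded object. Indeed, its
characteristic function and $\bN\simeq\one\vee\bN\to\one\vee\one$ give an
arrow $A\to A\vee A$. Let $e,e':A\to A$ be its two projections. Then
\[
A\longrightarrow A\vee A\longrightarrow A[e^{-1}]\vee A[e'^{-1}]
\]
becomes an equivalence under $V$, so it is one. We call $A[e^{-1}]$ the
\textbf{summand} of degrees $J$. Its image under $V$ is
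$\bigvee_{j\in J}A_j$.

\begin{lemma}
There are an $M$-graded object $R$ of $\cD_S$ with
$VR=\bigvee_\alpha X^\alpha$, the wedge being over partial functions, and
arrows
\[
\nil:\one\to R,\qquad \cons:X_s\otimes R\to R,\qquad
\mathrm{ev}:F(\bN)_b\otimes R\to F(X)_b
\]
with the following images under $V$. The first is the inclusion of the
empty function. The second shifts all positions by one and inserts $X_s$
at position $0$. The third restricts on each
$P(\alpha;b)_+\otimes X^\alpha$ to the action of $P$ on the generators.
\end{lemma}

\begin{proof}
Let $B=\one\vee\bigvee_sX_s$. In $\cV_S$ its tensor powers are discrete,
and it is a commutative algebra in which all products of the $X_s$ are
zero. This structure lifts to $\cD_S$. To see it, form the base of
presheaves on $\cD_S$ which take finite wedges to products
\cite[4.8.1]{Lu}. The map from $\cV_S$ to this base which classifies $X$
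sends the tensor powers of $B$ into $\cD_S$, and it is a section of the
extension of $V$.

Let $E$ be the finite operad whose algebras are objects $C$ with an arrow
$1:\one\to C$. Let $E'$ be the finite operad whose algebras have in
addition an object $L$, arrows $\nil:\one\to L$ and
$\cons:C\otimes L\to L$, and a homotopy $\cons(1,\nil)\simeq\nil$. In
$\cV_S$, the free extension of $C$ is the initial algebra for the
endofunctor $C\otimes-$ of objects under $\one$. This is
\[
L(C)=\operatorname{colim}(\one\to C\to C\otimes C\to\cdots),
\]
where the maps insert $1$ on the right. So free extensions are closed
under tensor products and contain the unit. By Lemma 4.1(3) and (4), the
$E'$-algebras in $\cD_S$ with free image under $V$ therefore form a
symmetric monoidal subcategory which restriction maps by an equivalence
onto $\Alg_E(\cD_S)$. The inverse equivalence is symmetric monoidal. Hence
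$R=L(B)$ is a commutative algebra in $\cD_S$. We have
$VR=\bigvee_\alpha X^\alpha$, with multiplication position by position. On
$X^\alpha\otimes X^\beta$ it is the identification with
$X^{\alpha+\beta}$ if the domains are disjoint, and it is zero otherwise.

Next we construct gradings. Number $M$ computably. By Lemma 4.2, the total
arrows $\bN^{\otimes k}\to\bN$ form an ordinary operad of functions which
contains the iterated addition of $M$. So $M_+$ lifts to a commutative
algebra $\bM$. Then $\bM\otimes F(\bN)$ and $\bM\otimes F(\bN\otimes X)$
are $P$-algebras. Giving degree $(j,s)$ to the $j$-th generator of sort $s$
defines, by freeness, the $M$-gradings of $F(\bN)$ and $F(\bN\otimes X)$.
Similarly, $(B,\bM\otimes R)$ is an $E'$-algebra: $\nil$ has degree $0$,
and $\cons$ shifts the degree and, on $X_s$, adds $(0,s)$ to it. The
required homotopy comes from that of $R$ and Lemma 4.2(2). Freeness of $R$
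gives its grading.

Iterating $\cons(1,-)$ on $\cons(-,\nil)$ gives arrows
$\bN\otimes X_s\to R$, which put $X_s$ at a prescribed position. Using them
and $\delta_\bN$ we form
\[
\bN\otimes X_s\longrightarrow\bN\otimes\bN\otimes X_s\longrightarrow
F(\bN)_s\otimes R .
\]
As $R$ is commutative, $F(\bN)\otimes R$ is a $P$-algebra, so these arrows
extend to a map $\phi:F(\bN\otimes X)\to F(\bN)\otimes R$. If $\alpha$ is a
partial function, $V\phi$ maps the summand of degree $\alpha$ to that of
degree $(\alpha,\alpha)$ by the identity of
$P(\alpha;b)_+\otimes X^\alpha$.

Let $U$ be the summand of $F(\bN\otimes X)_b$ whose degrees are the partial
functions $\alpha$, and let $W$ be the summand of $F(\bN)_b\otimes R$ whose
degrees are the pairs $(\alpha,\alpha)$. The arrow $U\to W$ induced by
$\phi$ becomes an equivalence under $V$, so it is invertible. We define
$\mathrm{ev}$ as the composite
\[
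F(\bN)_b\otimes R\longrightarrow W\simeq U\longrightarrow
F(\bN\otimes X)_b\longrightarrow F(X)_b ,
\]
where the last arrow is induced by $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma 3.6]
Grade $\bN$ by $\delta_\bN$. Let $Y$ be the summand of $\bN\otimes R$ with
degrees $(i,a_i)$, and let $\pi:\bN\otimes R\to Y$ be the projection. Then
$VY=\bigvee_iX^{a_i}$. The inclusion of the $i$-th summand is the image of
\[
y_i(x_1,\dots,x_k)=\pi\big(\mathrm{succ}^i(0),\,
\cons(x_1,\cons(x_2,\dots,\cons(x_k,\nil)\dots))\big).
\]
Let $F=F(X)$, with unit $\eta$, and let $\zeta$ be the composite
\[
\partial\Delta^n_+\otimes Y\longrightarrow
\partial\Delta^n_+\otimes\bN\otimes R
\overset{\kappa\otimes\id}\longrightarrow F(\bN)_b\otimes R
\overset{\mathrm{ev}}\longrightarrow F(X)_b .
\]
By Lemmas 4.3 and 4.4, $V(\zeta\circ y_i)\simeq V(F(z_i)\circ\eta)$. The
algebra $F$, the sphere $\zeta$ and the operations $\eta_s$, $0$,
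$\mathrm{succ}$, $\nil$, $\cons$, $\pi$ constitute a map to $\cD_S$ from a
finite operad under $S$. By Lemma 4.1(1), it factors through a step
$S\to D$.
\end{proof}

\section{The associative operad}

Let $\mathrm{As}$ be the operad of semigroups. It is finitely generated,
and the construction of $K''$ in Theorem 3.2 shows that it is equivalent to
a recursive cell complex. So the next result shows that the bound on the
dimension in Theorem 3.2(1) cannot be removed, and that Corollary 3.3 fails
for $n=\infty$.

\begin{theorem}
There is no map of operads from $\mathrm{As}$ to a cell complex of finite
dimension. Hence there is none from $E_k$ for any $1\leq k\leq\infty$.
\end{theorem}

\begin{proof}
Suppose that $\mathrm{As}$ maps to a complex of dimension $d$, and put
$m=d+2$. Let $\Gamma$ be the Kan loop group of $\mathbb{RP}^m$, and let
$\pi:\Gamma\to G$ be the projection to its group of components, which has
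order $2$. We define a multicategory $Q$ with one object. For a finite set
$I$ of inputs, put
\[
Q(I)=\prod_{i\in I}\ \prod_{g\in G^{I\setminus i}}
\pi^{-1}\Big(\prod_{l\neq i}g_l\Big),
\]
and write $\mu_i(g)$ for the coordinates of $\mu$. Let $\mu\in Q(I)$,
$\nu\in Q(J)$ and $j\in I$. For $i\in I\setminus j$, define
$(\mu\circ_j\nu)_i(g)$ by evaluating $\mu_i$ with $\prod_{l\in J}g_l$ in
position $j$. For $i\in J$, put
\[
(\mu\circ_j\nu)_i(g)=\mu_j(g|_{I\setminus j})\,\nu_i(g|_{J\setminus i}).
\]
The axioms hold because $G$ is commutative and $\Gamma$ is associative and
unital. Each $Q(I)$ is an $(m-2)$-connected Kan complex. So every complex of
dimension $d$ maps to $Q$, cell by cell, and we obtain a strict map
$\widetilde{\mathrm{As}}\to Q$ from a cofibrant replacement.

Let $C$ denote normalized chains over $\mathbb F_2$. The map of dg operads
$C(\widetilde{\mathrm{As}})\to\mathbb F_2[\mathrm{As}]$ is a surjective
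quasi-isomorphism, so the usual $A_\infty$ resolution lifts along it. This
gives chains $\mu^k\in C_{k-2}(Q(k))$ for $k\geq2$, with $\mu^2$ a vertex
and
\[
\partial\mu^k=\sum_{p+q=k+1}\ \sum_{j=1}^p\mu^p\circ_j\mu^q .
\]
Let $\tau(g_1,\dots,g_k)\in C_{k-1}(\Gamma)$ be the image of $\mu^{k+1}$
under the coordinate with index $i=k+1$ and argument $(g_1,\dots,g_k)$. For
$j<p$, this coordinate of a composite $\circ_j$ factors through the
projection $Q(p)\times Q(q)\to Q(p)$, so the corresponding term vanishes
unless $q=2$. For $j=p$ it is a product in $\Gamma$. Therefore
\[
\partial\tau(g_1,\dots,g_k)=\sum_{j=1}^{k-1}\Big(
\tau(g_1,\dots,g_jg_{j+1},\dots,g_k)
+\tau(g_1,\dots,g_j)\,\tau(g_{j+1},\dots,g_k)\Big).
\]
Thus $\tau$ is a not necessarily unital $A_\infty$-morphism
$\mathbb F_2[G]\to C(\Gamma)$, and its composite with $C(\pi)$ is the
identity. In particular it respects the augmentations. It therefore induces
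a section of the map of unnormalized bar constructions
\[
B(\mathbb F_2,C(\Gamma),\mathbb F_2)\longrightarrow
B(\mathbb F_2,\mathbb F_2[G],\mathbb F_2).
\]
On homology this map is $H_*(\mathbb{RP}^m;\mathbb F_2)\to
H_*(\mathbb{RP}^\infty;\mathbb F_2)$, which is not surjective in degree
$m+1$. This is a contradiction. Finally, $\mathrm{As}$ maps to every $E_k$.
\end{proof}

\end{document}
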